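# The Approximability of Metric Repair on General Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a graph with positive edge weights, metric repair asks for the fewest weights to change so that every edge becomes a shortest path between its endpoints. Complete graphs admit a logarithmic approximation, but on general graphs no worst-case ratio sublinear in the number of vertices $n$ was known.

On the positive side, we give a randomized polynomial-time $O(n^{1/2+\varepsilon})$-approximation for every fixed $\varepsilon>0$. It handles all graphs, weights written in binary, and arbitrary modification costs. It also applies to increase-only repair and to length-bounded multicut.

On the negative side, we rule out ratio $2^{\log^{1-\varepsilon}n}$ unless $\mathsf{NP}\subseteq\mathsf{BPP}$, even when only two distinct weights occur. Under the Sliding Scale Conjecture, the lower bound becomes a fixed power of $n$.

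## 1 Introduction

Many algorithms for clustering, search and embedding assume that their input distances obey the triangle inequality. Measured distances often do not. The *metric repair* problem [GJ17, FRV18] asks how few measurements must be changed to restore it. When only some pairs have been measured, the input is a weighted graph.

Fan, Gilbert, Raichel, Sonthalia and Van Buskirk [FGR+20] showed that this is a hitting set problem. Call a cycle *broken* if one of its edges outweighs all the others together. A set of edges supports a repair exactly when it meets every broken cycle. This ties metric repair to *length-bounded multicut*, where one deletes edges to destroy all short paths between given terminal pairs.

Etgar, Gilbert and Tucker-Foltz [EGT26] recently asked which graphs allow exact solutions. They gave pseudo-polynomial algorithms at bounded treewidth, and proved NP-hardness at pathwidth six and on grids. So exact algorithms cover few inputs, and approximation is the natural next step. For general graphs, however, the worst-case guarantee has remained $O(n)$, while the known reductions left room for a polylogarithmic ratio.

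> *How well can metric repair be approximated when neither the graph nor the weights are restricted?*

| Instances | Approximation ratio | Reference |
|---|---|---|
| Complete graphs, unit costs | $O(\log n)$ | [CFLM22] |
| General graphs | $O(n)$ | [FGR+20] |
| General graphs | $O(n^{1/2+\varepsilon})$ | Section 4 |
| General graphs, unit costs | $O(n^{\varepsilon}\cdot\mathrm{OPT})$ | Section 4 |
| Treewidth $r$ | $O(r\cdot n^{\varepsilon})$ | Section 4 |
| General graphs, two weights | hard within $2^{\log^{1-\varepsilon}n}$ | Section 5 |

*Table 1. Summary of results. All algorithms run in polynomial time for weights written in binary.*

### 1.1 Our results

We write MR for metric repair and IOMR for its increase-only variant.

**Algorithms.** Our main result is a sublinear ratio on all instances.

**Theorem 1.1 (Section 4).** *For every fixed $\varepsilon>0$, MR and IOMR have $O(n^{1/2+\varepsilon})$-approximation algorithms that run in expected polynomial time, for arbitrary weights and modification costs. With unit costs, the ratio is also $O(n^\varepsilon\cdot\mathrm{OPT})$. The same holds for length-bounded multicut in simple directed or undirected graphs, with a separate length bound for each pair.*

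Graph structure improves the guarantee, with no restriction on the weights.

**Corollary 1.2 (Section 4).** *On graphs of treewidth $r$, MR and IOMR have $O(r\cdot n^\varepsilon)$-approximation algorithms. Their expected running time is a polynomial that does not depend on $r$.*

**Hardness.** The logarithmic ratio for complete graphs does not extend to general graphs.

**Theorem 1.3 (Section 5).** *Consider MR or IOMR with unit costs and weights in $\{1,W\}$, where $W\le n$. No randomized polynomial-time algorithm achieves ratio*

1. *$2^{\log^{1-\varepsilon}n}$, for any fixed $\varepsilon>0$, unless $\mathsf{NP}\subseteq\mathsf{BPP}$;*
2. *$n^{1/(\log\log n)^{c}}$, for a certain constant $c$, unless $\mathsf{NP}\subseteq\mathsf{BPTIME}(n^{\mathrm{poly}\log\log n})$;*
3. *$n^{c'}$, for a certain constant $c'>0$, unless $\mathsf{NP}\subseteq\mathsf{BPP}$ or the Sliding Scale Conjecture fails.*

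### 1.2 Related work

Cohen-Addad, Fan, Lee and de Mesmay [CFLM22] gave the $O(\log n)$ ratio for complete graphs. They identified length-bounded cut as an obstacle for instances with costs, which include all graph instances.

For general graphs, Fan et al. [FGR+20] gave a ratio equal to the largest number of light edges in a broken cycle, which can be $n-1$. Their reductions from multicut and length-bounded cut exclude constant ratios under the Unique Games Conjecture; see also [Lee17]. They also state a bound in terms of the number of distinct cycle deficits. That bound conflicts with our hard instances, as Remark 5.5 explains.

For one terminal pair with unit lengths and costs, Baier et al. [BEH+10] gave ratio $O(n^{2/3})$ and a matching integrality gap for the path LP. Theorem 1.1 therefore needs a stronger relaxation, and we use the Sherali–Adams hierarchy [SA90]. Directed multicut, the case without length bounds, has an $O(\sqrt n)$-approximation by Gupta [Gup03]. Bodwin and Samborska [BS26] recently reached $n^{1/3+o(1)}$ for that case.

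Our algorithm uses several standard tools: randomly shifted clustering [MPX13], region growing [GVY96], round-or-cut [CFLP00], multiplicative weights, and the symmetry argument behind Clarkson's sampling method [Cla95, GW01].

Our hardness construction follows the labeling method of Chuzhoy and Khanna [CK09], who proved $2^{\Omega(\log^{1-\varepsilon}n)}$-hardness of directed multicut. We give a short, self-contained acyclic version and transfer it to metric repair.

### 1.3 Technical overview

**Few random roots suffice.** Destroying all broken cycles through one vertex, a *root*, is a length-bounded cut problem with a single terminal pair. Doing so at every vertex loses a factor $n$. We first compute one vector $p$, of nearly optimal cost, such that each root has a random cut using each edge $e$ with probability at most $p_e$. We buy all edges with $p_e$ above roughly $1/\sqrt n$, and then sample roots and their cuts.

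Call a sampled root *essential* if it lies on a short walk that survives all the other sampled cuts. Its own cut is likely to spare about $\sqrt n$ vertices of that walk next to the root. Comparing distances along the walks shows that these stretches are disjoint for different roots. So few roots are essential, and $O(\sqrt n\log n)$ samples suffice.

**The single-pair subroutine.** A cut corresponds to a potential on the vertices. The mean of an LP's local potentials can increase along an edge for two reasons: the edge has positive length, or it is fractionally cut. We split the potential locally into a part that rarely increases and a part with small range. Each part is easier in one of these two respects, and recursion of constant depth gives ratio $n^\varepsilon$.

**Hardness via heights.** An acyclic digraph can be encoded by an undirected graph in which the shortest paths between terminals always climb. A heavy edge joining two terminals then closes a broken cycle exactly when a directed path connects them.

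### 1.4 Organization

Section 2 fixes notation. Section 3 develops the single-pair subroutine, and Section 4 gives the algorithm for general graphs. Section 5 proves hardness.

## 2 Notation and Problem Statement

Logarithms are base two, $x_+=\max\{x,0\}$, and $c(S)=\sum_{e\in S}c_e$.

Let $G$ be a simple undirected graph on $n$ vertices with positive rational weights $w$. A cycle $C$ is *broken* if $w(e)>w(C\setminus e)$ for some $e\in C$. This edge is *heavy*, the other edges are *light*, and the difference is the *deficit*. A weighting is *metric* if no cycle is broken.

**Theorem 2.1 ([FGR+20]).** *One can make $w$ metric by changing only edges of $S$ if and only if $S$ meets every broken cycle. One can do so using only increases if and only if $S$ contains a light edge of every broken cycle. In both cases, the new weights can be computed from $S$ in polynomial time.*

Given positive costs $c_e$, the problems MR and IOMR ask for a cheapest set of the first and second kind, respectively. By scaling, we take weights and costs to be integers. Our algorithm solves a more general problem.

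**Problem (directed length-bounded multicut).** The input is a digraph $(V,E)$ with integer lengths $\ell_e\ge0$ and costs $c_e>0$, and a list of *demands* $(s,t,L)$ with $s\ne t$. An $s$–$t$ walk of length less than $L$ is *short* for that demand. Find a cheapest *feasible* set of arcs, that is, one meeting all short paths.

Let $N\ge4$ bound the total number of vertices, arcs and demands. A vertex is *inner* if it has both an incoming and an outgoing arc.

**Lemma 2.2.** *MR and IOMR reduce to directed length-bounded multicut with $N=O(n^2)$ and at most $n$ inner vertices, losing a factor of at most $3$.*

*Proof.* Replace each edge $e=ab$ by two opposite arcs of length $w(e)$ and cost $c_e$. For IOMR, add the demand $(a,b,w(e))$. For MR, add instead a new vertex $s_e$, an arc $s_ea$ of length $0$ and cost $c_e$, and the demand $(s_e,b,w(e))$.

Short paths for this demand correspond to broken cycles with heavy edge $e$. Each edge gives rise to at most three arcs, so solutions translate in both directions with the stated loss. ∎

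Undirected length-bounded multicut reduces in the same way.

## 3 One Terminal Pair

This section treats a single demand $(s,t,L)$ in a digraph $G$.

**Proposition 3.1.** *For every integer $k\ge1$, one can find a feasible set of cost at most $\alpha\cdot\mathrm{OPT}$, where $\alpha=(\log N)^{O(k)}N^{2/k}$. The expected running time is $N^{O(k)}$ times a polynomial in the input length.*

### 3.1 Set up

Fix a vector $p\in\mathbb Q_{\ge0}^E$. A *$q$-local potential* $F$ on $U\subseteq V$ gives every set of at most $q$ vertices of $U$ a finitely supported joint distribution of values $F(v)$. These distributions must agree on common subsets. Probabilities and expectations involving at most $q$ vertices are then well defined. Write $\bar F(v)=\mathbb E F(v)$.

We say that $F$ has *type $(A,r)$* if $|F(u)-F(v)|\le A$ always holds, and every arc $e=uv$ of $G[U]$ satisfies
$$\Pr[F(v)-F(u)>\ell_e]\le p_e,\qquad \Pr[F(v)>F(u)]\le r.$$
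For such an arc,
$$\bar F(v)-\bar F(u)\le \mathbb E\,(F(v)-F(u))_+\le r\ell_e+Ap_e. \tag{1}$$

The *rise* of $g:U\to\mathbb R$ along a path is its value at the last vertex minus its value at the first. An arc set $D$ is a *$(\lambda,h)$-barrier for $g$* if $g$ rises by at most $h$ along every path of length at most $\lambda$ in $G[U]-D$.

We use the parameters
$$C=2^{11},\quad \Lambda=22\lceil\log 4N\rceil,\quad K=C^2\Lambda\lceil N^{1/k}\rceil,\quad M=\Lambda^kK^2,\quad p_0=K^{-2k}.$$

### 3.2 Constructing barriers

A barrier becomes proportionally cheaper if we permit a larger rise.

**Lemma 3.2 (Thinning).** *Let $g$ and $D'$ be jointly random. Suppose that $D'$ is always a $(\lambda,h')$-barrier for $g$, and that $\Pr[e\in D']\le\gamma p_e/h'$. Suppose also that $g(v)-g(u)\le h'+\gamma p_e$ always holds for arcs $e=uv$ of length at most $\lambda$. Then for every $h\ge2h'$, one can sample a $(\lambda,h)$-barrier $D$ for $g$ with $\Pr[e\in D]\le6\gamma p_e/h$.*

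*Proof.* Take an independent, uniformly random translate of $(h/2)\mathbb Z$. Put an arc $uv\in D'$ of length at most $\lambda$ into $D$ if some point $\tau$ of the translate satisfies $g(u)-h'\le\tau<g(v)$. Then
$$\Pr[e\in D]\le\Pr[e\in D']\cdot\frac{2h'+\gamma p_e}{h/2}\le\frac{6\gamma p_e}{h}.$$

Suppose a path of length at most $\lambda$ rises by more than $h$. For some $\tau$ in the translate, it starts at value at most $\tau$ and ends above $\tau+h'$. Consider the subpath from the last vertex of value at most $\tau$ to the next vertex of value above $\tau+h'$. It rises by more than $h'$, so it contains an arc of $D'$. That arc belongs to $D$. ∎

**Lemma 3.3 (Rounding).** *Assume $p_e\ge p_0$ for all arcs. Let $0\le i\le k$ and $0\le j\le2k$ be integers, and let $0<\lambda<K^i$. Put $A=M\lambda$ and $r=K^jp_0$. Let $F$ be an $(i+j+2)$-local potential of type $(A,r)$ on $U$. For every $h\ge\Lambda^ir\lambda$, one can sample a $(\lambda,h)$-barrier $D$ for $\bar F$ with*
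$$\Pr[e\in D]\le 2C^{i+j}Ap_e/h.$$

*Proof.* We induct on $i+j$.

**Base case.** Suppose $i=0$ or $j=0$. Every arc with $\ell_e\le\lambda$ satisfies $r\ell_e\le Ap_e$: in the first case $\ell_e=0$, and in the second $r=p_0$. Take a uniformly random translate of $h\mathbb Z$. Delete each such arc $uv$ for which the translate meets $(\bar F(u),\bar F(v)]$. This gives a barrier, and by (1) each arc is deleted with probability at most $2Ap_e/h$.

Now let $i,j\ge1$. Put
$$B=A/K,\qquad \omega=\Lambda^{i-1}r\lambda,\qquad \Gamma=2C^{i+j-1}.$$

**Splitting the potential.** For $a,v\in U$, write $x=F(v)-F(a)$ and define
$$X_a(v)=\operatorname{sign}(x)\,(|x|-B)_+,\qquad Y_a(v)=\min\{x_+,B\},\qquad d(a,v)=\mathbb E\min\{|x|,B\}.$$
Both $X_a$ and $Y_a$ are $(i+j+1)$-local potentials. Both are nondecreasing $1$-Lipschitz functions of $x$. Hence $X_a$ has type $(A,r)$ and $Y_a$ has type $(B,r)$.

Draw independent integers $\xi_a\ge0$ with $\Pr[\xi_a\ge m]=2^{-m}$. Condition on all of them being at most $\log 2N$, an event of probability at least $1/2$. Define
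$$\Phi_a(v)=\bar F(v)+d(a,v)-11\omega\xi_a,\qquad \Phi(v)=\min_{a\in U}\Phi_a(v),$$
and the *cells* $U_a=\{v\in U:\Phi_a(v)\le\Phi(v)+11\omega\}$.

Since $x+\min\{|x|,B\}=X_a(v)+2Y_a(v)$, we have
$$\Phi_a=\bar X_a+2\bar Y_a+\text{constant}. \tag{2}$$
The function $x+\min\{|x|,B\}$ is nondecreasing and $2$-Lipschitz. By (1), every arc $e=uv$ of $G[U]$ satisfies
$$\Phi_a(v)-\Phi_a(u)\le2(r\ell_e+Ap_e), \tag{3}$$
and the same bound follows for $\Phi$. Finally, $d(v,v)=0$ and the bound on the $\xi_a$ give
$$\bar F-\Lambda\omega/2\le\Phi\le\bar F,\qquad d(a,v)\le\Lambda\omega/2\ \text{ for }v\in U_a. \tag{4}$$

**The cells overlap little.** First ignore the conditioning. Fix $v$, $a$, and all shifts other than $\xi_a$. Let $m$ be the least value of $\xi_a$ that puts $v$ in $U_a$. If $\xi_a\ge m+2$, then $a$ is the unique minimizer in $\Phi(v)$. So $\Pr[v\in U_a]$ is at most four times the probability that $a$ is the unique minimizer.

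Now sum over $a$ and restore the conditioning. Each vertex lies in at most $8$ cells in expectation.

**Recursion.** For $u,v\in U_a$, Markov's inequality and (4) give
$$\Pr[X_a(v)>X_a(u)]\le\frac{d(a,u)+d(a,v)}{B}\le\frac{\Lambda^irK}{M}\le\frac rK.$$
Thus $X_a$ has type $(A,r/K)$ on $U_a$. In each cell we recursively sample two barriers:

- a $(\lambda,\omega)$-barrier for $\bar X_a$, using indices $(i,j-1)$ and the inequality $\omega\ge\Lambda^i(r/K)\lambda$;
- a $(\lambda/K,\omega/K)$-barrier for $\bar Y_a$, using indices $(i-1,j)$ and the identity $B=M\lambda/K$.

Each contains a given arc $e$ of the cell with probability at most $\Gamma Ap_e/\omega$. Let $D'$ consist of all these barriers and all arcs with $Ap_e>\omega$. Then
$$\Pr[e\in D']\le(1+16\Gamma)Ap_e/\omega\le17\Gamma Ap_e/\omega.$$

**Paths inside a cell.** Consider a path of length at most $\lambda$ in $G[U_a]-D'$. Split it greedily into maximal pieces of length at most $\lambda/K$, separated by single arcs. A piece together with the following arc is longer than $\lambda/K$, so there are at most $K$ pieces.

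The function $\bar Y_a$ rises by at most $\omega/K$ on each piece. By (1), it rises by at most $r\ell_e+\omega/K$ on each separating arc. Since $r\lambda\le\omega$, its total rise is at most $3\omega$. By (2), $\Phi_a$ rises by at most $7\omega$.

**Arbitrary paths.** Consider a path of length at most $\lambda$ in $G[U]-D'$. Let $v_0$ minimize $\Phi$ on it, and let $v_0,\dots,v_m$ be the suffix starting there. Choose $a$ with $\Phi_a(v_0)=\Phi(v_0)$. If $v_0,\dots,v_l\in U_a$, the previous step and (3) give
$$\Phi_a(v_{l+1})\le\Phi(v_0)+7\omega+4\omega\le\Phi(v_{l+1})+11\omega.$$
So the whole suffix stays in $U_a$, and $\Phi(v_m)\le\Phi_a(v_m)\le\Phi(v_0)+7\omega$. Hence $D'$ is a $(\lambda,7\omega)$-barrier for $\Phi$.

Apply Lemma 3.2 with $h'=7\omega$, $\gamma=119\Gamma A$ and target rise $h/2\ge\Lambda\omega/2\ge14\omega$. Its condition on arcs follows from (3). We obtain a $(\lambda,h/2)$-barrier for $\Phi$ that contains $e$ with probability at most $1428\,\Gamma Ap_e/h\le C\Gamma Ap_e/h$. By (4), it is a $(\lambda,h)$-barrier for $\bar F$. ∎

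The recursion makes $N^{O(k)}$ calls. Each random translate matters only through its position among polynomially many rational breakpoints, so it can be sampled exactly.

### 3.3 Increasing the distance

For a subgraph $H$, define its *gap* as $\Delta(H)=L-\operatorname{dist}_H(s,t)$. To *refute* $p$ is to output a linear inequality that $p$ violates, but that holds for every vector $x\ge\mathbf 1_S$ with $S$ feasible. Put
$$\beta=8C^{3k}\lceil2M\ln 8N\rceil=(\log N)^{O(k)}N^{2/k}.$$

**Lemma 3.4.** *Given $p\ge0$ and $H$ with $\Delta(H)>0$, a randomized procedure either refutes $p$ or returns $D$ with $\Delta(H-D)\le\Delta(H)/(8N)$. It returns a set containing $e$ with probability at most $\beta p_e$. Its running time is as in Proposition 3.1.*

*Proof.* Ignore vertices unreachable from $s$. Let $\Delta=\Delta(H)$ and $\pi=\operatorname{dist}_H(s,\cdot)$. The *reduced length* of $e=uv$ is $\ell_e+\pi(u)-\pi(v)\ge0$. Define
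$$\ell'_e=\left\lfloor\frac{2N}{\Delta}\bigl(\ell_e+\pi(u)-\pi(v)\bigr)\right\rfloor.$$
Using an LP of size $N^{O(k)}$, search for a $(3k+2)$-local potential with values in $\{0,\dots,N\}$ such that
$$F(s)=0,\qquad F(t)=N,\qquad\Pr[F(v)-F(u)>\ell'_e]\le p_e\ \text{ for every arc }e=uv\text{ of }H.$$

If $S$ is feasible, every $s$–$t$ path in $H-S$ has reduced length at least $\Delta$, and hence $\ell'$-length at least $N$. The $\ell'$-distance from $s$ in $H-S$, truncated at $N$, then solves the LP whenever $p\ge\mathbf 1_S$. So if the LP is infeasible, Farkas' lemma gives a refutation of bit length $N^{O(k)}$.

Otherwise apply Lemma 3.3 with lengths $\ell'$, probabilities $\max\{p_e,p_0\}$, and
$$i=k,\qquad j=2k,\qquad\lambda=N/M,\qquad h=N/2.$$
The barrier contains an arc with $p_e<p_0$ with probability at most $4C^{3k}Np_0\le1/2$. Resample until it contains none. Each arc is then deleted with probability at most $8C^{3k}p_e$.

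Since $\bar F$ rises by $N$ from $s$ to $t$, every surviving $s$–$t$ path has $\ell'$-length above $N/M$. Its reduced length therefore exceeds $\Delta/(2M)$, so the new gap is at most $(1-1/(2M))\Delta$. Repeat up to $\lceil2M\ln8N\rceil$ times, stopping if the gap becomes nonpositive. ∎

### 3.4 Lengths written in binary

Repeating Lemma 3.4 until the gap closes would lose a factor $\log L$. The next lemma avoids this loss.

**Lemma 3.5.** *Given $p\ge0$, one can either refute $p$ or find a feasible set of cost $O(\beta\log^2N)\,c\cdot p$, within the expected time of Proposition 3.1.*

*Proof.* Put $\eta=1/(80\beta)$. First buy all arcs with $p_e>\eta$, at cost at most $c\cdot p/\eta$. Maintain a subgraph $H$ of unbought arcs that contains every surviving short path. Alternate the following two steps until $H$ has no short path.

**Cleaning.** Discard vertices and arcs that lie on no short walk in $H$. Suppose some remaining $v$ is at $p$-distance more than $\eta$ from $s$. For $0\le\rho\le\eta$, let $V_\rho$ be the set of vertices with $p$-distance at most $\rho$ to $v$. Let $b(\rho)$ be the cost of the arcs entering $V_\rho$, and put
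$$\operatorname{vol}(\rho)=\frac{c\cdot p}{N}+\int_0^\rho b(x)\,dx.$$
An arc contributes at most $c_ep_e$ to the integral, and only if its head lies in $V_\rho$. So $\operatorname{vol}$ grows by a factor of at most $N+1$, and some $\rho$ satisfies $b(\rho)\le\operatorname{vol}(\rho)\ln(N+1)/\eta$.

Buy the arcs entering this $V_\rho$. The set $V_\rho$ becomes unreachable from $s$ and is discarded. Treat vertices at $p$-distance more than $\eta$ to $t$ symmetrically, and repeat until nothing changes.

Over the whole run, at most $N$ such sets are removed and each arc contributes to at most one of them. The total cleaning cost is $O(\beta\log N)\,c\cdot p$.

**Phase.** Let $\Delta=\Delta(H)$, and let $q$ be the least odd integer that is at least $2\log N+2$. Run Lemma 3.4 independently $q$ times on $H$, stopping if $p$ is refuted. From its outputs $D_1,\dots,D_q$, define
$$f_i(v)=\min\{L,\operatorname{dist}_{H-D_i}(s,v)\},\qquad f(v)=\operatorname{median}_i f_i(v).$$
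Buy every arc $e=uv$ with $f(v)-f(u)>\ell_e+\Delta/(2N)$.

We have $f(s)=0$ and $f(t)\ge L-\Delta/(8N)$, so the gap drops to at most $\Delta/2$. Each phase therefore buys an arc, and there are at most $N$ phases. Every bought arc lies in some $D_i$, because the median is monotone. Thus a phase buys $e$ with probability at most $q\beta p_e$.

**Anchored vertices.** Call $v$ *anchored* in a phase if $H$ has an $s$–$v$ path $P_v$ and a $v$–$t$ path $Q_v$, each of $p$-length at most $\eta$, with total length at most $L+\Delta/(8N)$. If $D_i$ avoids both paths, then
$$f_i(v)\in I_v:=\bigl[L-\Delta/(8N)-\ell(Q_v),\ \ell(P_v)\bigr].$$
This interval has length at most $\Delta/(4N)$.

Let both endpoints of $e=uv$ be anchored. A sample meets $e$ or one of the four associated paths with probability at most $5\eta\beta=1/16$. A majority of the samples do so with probability at most $2^q16^{-q/2}=2^{-q}$.

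Otherwise $f(u)\in I_u$ and $f(v)\in I_v$. Comparing with one sample that avoids $e$ and all four paths gives $f(v)-f(u)\le\ell_e+\Delta/(2N)$. By a union bound over arcs and phases, with probability at least $3/4$ no phase buys an arc with two anchored endpoints.

**Unanchored vertices.** Suppose $v$ is present in a later phase, with graph $H'\subseteq H$ and gap $\Delta'\le\Delta/(16N^2)$. Every arc of $H'$ lies on a short walk, so its reduced length in $H'$ is below $\Delta'$. Cleaning guarantees paths from $s$ to $v$ and from $v$ to $t$ of $p$-length at most $\eta$. Their total length is at most $L+2N\Delta'\le L+\Delta/(8N)$. So $v$ was anchored in the earlier phase.

Since the gap halves in each phase, every arc has an unanchored endpoint in only $O(\log N)$ phases. Purchases in those phases have expected cost $O(q\beta\log N)\,c\cdot p$. By Markov's inequality, a run refutes $p$ or meets the claimed cost bound with probability at least $1/2$. Repeat until one does. ∎

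*Proof of Proposition 3.1.* Assume a short path exists, and let $S^*$ be optimal. For $b=1,2,4,\dots$, run the ellipsoid method from a ball containing $[0,2]^E$. At a query point $p$, first check $p\ge0$ and $c\cdot p\le2b$, and then apply Lemma 3.5. Stop if it finds a feasible set. Otherwise continue with the violated inequality.

If $b\ge\mathrm{OPT}$, none of these inequalities excludes any point of the cube $\mathbf 1_{S^*}+[0,1/c(E)]^E$. The usual volume bound then forces a stop within polynomially many steps. We double $b$ whenever that number of steps is exceeded. The algorithm thus stops with $b\le2\,\mathrm{OPT}$ and cost $O(\beta\log^2N)\,\mathrm{OPT}$. ∎

## 4 General Graphs

We now allow any number of demands. Let $S^*$ be an optimal solution, and let $\alpha$ be the ratio of Proposition 3.1 for instances of size $O(N)$. That proposition is used only as a black box.

### 4.1 Rooted cuts

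For a vertex $z$, a *$z$-cut* is a set of arcs that meets every short walk through $z$, for all demands at once.

**Lemma 4.1.** *Given $z$ and any positive rational costs $y$, one can find a $z$-cut $D$ with $y(D)\le2\alpha\,y(S^*)$.*

*Proof.* Take two copies of the digraph, and let $L^*$ be the largest length bound. For each demand $(s,t,L)$, add an arc of length $L^*-L$ from the first copy of $t$ to the second copy of $s$. Give it a cost exceeding $2\alpha\,y(E)$.

Paths of length below $L^*$ from the first copy of $z$ to the second consist of a $z$–$t$ path, a new arc, and an $s$–$z$ path, where the two paths form a short walk through $z$. The two copies of $S^*$ meet all of them. Proposition 3.1 thus returns a set of cost at most $2\alpha\,y(S^*)$. It contains no new arc, and its projection to the original digraph is a $z$-cut. ∎

Cuts for different roots may use unrelated arcs. The next lemma brings them under one fractional budget. Put $T=\lceil4N\log N\rceil$.

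**Lemma 4.2 (Common marginals).** *One can compute $p\ge0$ with $c\cdot p\le16\alpha\,\mathrm{OPT}$, and for each $z$ a distribution $\mathcal D_z$ on $z$-cuts, such that*
$$\Pr_{D\sim\mathcal D_z}[e\in D]\le p_e\quad\text{for all }z\text{ and }e.$$
*Every nonzero $p_e$ is at least $1/T$.*

*Proof.* We run $T$ rounds, each producing one cut per root. Let $n_{z,e}$ count the cuts produced so far for $z$ that contain $e$. Define
$$Z_e=\frac1{|V|}\sum_z2^{n_{z,e}},\qquad y_z(e)=\frac{c_e2^{n_{z,e}}}{|V|Z_e},\qquad\Psi=\sum_ec_e\log Z_e.$$
Initially $\Psi=0$, and always $\sum_zy_z=c$.

In a round, obtain $D_z$ from Lemma 4.1 with costs $y_z$, for every $z$. Updating the counts multiplies $Z_e$ by $1+\sum_{z:e\in D_z}y_z(e)/c_e$. Since $\log(1+x)\le2x$, the increase in $\Psi$ is at most
$$2\sum_zy_z(D_z)\le4\alpha\sum_zy_z(S^*)=4\alpha\,\mathrm{OPT}.$$

After the last round, put $n_e=\max_zn_{z,e}$, and call $e$ *rare* if $n_e<2\log N$. For each root, at most $2N\log N\le T/2$ of its cuts contain a rare arc. Let $\mathcal D_z$ be uniform on the remaining cuts, counted with multiplicity.

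Set $p_e=0$ for rare arcs and $p_e=2n_e/T$ otherwise. The marginal bounds then hold. A nonrare arc has $\log Z_e\ge n_e-\log N\ge n_e/2$, so $c\cdot p\le4\Psi/T\le16\alpha\,\mathrm{OPT}$. ∎

### 4.2 Sampling roots

Fix $0<\theta\le1/2$, and buy all arcs with $p_e>\theta$. Let $H_0$ be the remaining digraph. Define the *mass* $\mu(v)$ of an inner vertex to be the largest $p_e$ on an arc of $H_0$ incident to $v$, or zero if there is none. Other vertices have mass zero.

A *sample* is a pair $(z,D)$, where $z$ is drawn with probability $\mu(z)/\mu(V)$ and then $D\sim\mathcal D_z$. A *batch* consists of $R=\lceil32\mu(V)\rceil$ independent samples. If $\mu(V)=0$, batches are empty.

Fix a demand $(s,t,L)$. For a subgraph $H\subseteq H_0$, let $U(H)$ be the set of vertices on short $s$–$t$ walks in $H$.

**Lemma 4.3 (Halving).** *If $H'$ is obtained from $H$ by deleting the cuts of a batch, then*
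$$\mathbb E\,\mu(U(H'))\le\tfrac12\,\mu(U(H)).$$

*Proof.* Assume $\mu(V)>0$, and draw $R+1$ samples $(z_i,D_i)$. Put $H^{-i}=H-\bigcup_{j\ne i}D_j$. Call $i$ *essential* if $z_i\in U(H^{-i})$. By symmetry,
$$\frac{\mathbb E\,\mu(U(H'))}{\mu(V)}=\Pr[R+1\text{ is essential}]=\frac{\mathbb E[\text{number of essential indices}]}{R+1}. \tag{5}$$

For an essential $i$, choose a simple $s$–$z_i$ path $P_i$ and a simple $z_i$–$t$ path $Q_i$ in $H^{-i}$ with $\ell(P_i)+\ell(Q_i)<L$. Make this choice without looking at $D_i$. Let $P_i'$ be the longest suffix of $P_i$ of $p$-length at most $1/4$. Let $Q_i'$ be the longest prefix of $Q_i$ of $p$-length at most $1/4$.

Call $i$ *good* if it is essential and $D_i$ avoids both $P_i'$ and $Q_i'$. Given $z_i$ and all other samples, $D_i$ still has distribution $\mathcal D_{z_i}$. So an essential index is good with probability at least $1/2$.

Because $D_i$ is a $z_i$-cut, every essential index satisfies at least one of
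$$\operatorname{dist}_{H-D_i}(s,z_i)>\ell(P_i),\qquad\operatorname{dist}_{H-D_i}(z_i,t)>\ell(Q_i).$$
Consider the good indices satisfying the first inequality. Since $P'_i$ survives in $H-D_i$, each of its vertices $v$ satisfies
$$\operatorname{dist}_{H-D_i}(s,v)>\ell(P_i[s,v]). \tag{6}$$
This has two consequences.

*Each suffix has mass above $1/4$.* Inequality (6) fails at $v=s$, so $P_i'$ is a proper suffix. By maximality, the arcs of $P_i$ entering its vertices have total $p$-length above $1/4$. All these vertices are inner, so their total mass exceeds $1/4$.

*The suffixes are vertex-disjoint.* Suppose $v$ lies on both $P_i'$ and $P_j'$, where $i\ne j$. The path $P_j$ avoids $D_i$, so (6) gives $\ell(P_j[s,v])>\ell(P_i[s,v])$. Exchanging $i$ and $j$ gives the opposite strict inequality, a contradiction.

All the suffixes lie in $U(H)$, so there are at most $4\mu(U(H))$ such indices. The same argument, applied to the prefixes $Q_i'$, covers the second inequality. Hence there are at most $8\mu(U(H))$ good indices, and at most $16\mu(U(H))$ essential indices in expectation. Substituting in (5) proves the lemma. ∎

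### 4.3 The algorithm

*Proof of Theorem 1.1.* By Lemma 2.2, it suffices to treat directed instances with $N=O(n^2)$ and at most $n$ inner vertices. The algorithm has three steps.

1. Compute $p$ and the distributions $\mathcal D_z$ by Lemma 4.2.
2. Buy all arcs with $p_e>\theta$.
3. Buy the cuts of $b=\lceil\log(4N^2T)\rceil$ independent batches.

**Feasibility.** Let $H$ be the final digraph. For each demand, Lemma 4.3 gives $\mathbb E\,\mu(U(H))\le N2^{-b}$. A nonzero mass is at least $1/T$. By Markov's inequality and a union bound, with probability at least $3/4$ every demand has $\mu(U(H))=0$.

Suppose that in this event a short $s$–$t$ path survives. Every cut in the support of $\mathcal D_s$ meets it, so its $p$-length is at least $1$. All its arcs have $p_e\le1/2$, so it has at least two arcs. Some arc on it with $p_e>0$ therefore has an inner endpoint. That endpoint has positive mass and lies in $U(H)$, a contradiction.

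**Cost.** The expected cost is at most
$$\left(\frac1\theta+bR\right)c\cdot p=O\!\left(\frac1\theta+(1+\mu(V))\log N\right)\alpha\,\mathrm{OPT}.$$
With probability at least $1/2$, the output is feasible and costs at most four times the left-hand side. Both conditions can be checked, so we repeat until they hold.

Since $\mu(V)\le n\theta$, the choice $\theta=1/(2\sqrt n)$ gives ratio $O(\alpha\sqrt n\log N)$. With unit costs we also have $\mu(V)\le2\sum_ep_e\le32\alpha\,\mathrm{OPT}$. The choice $\theta=1/2$ then gives ratio $O(\alpha^2\,\mathrm{OPT}\log N)$. Run both choices, return the cheaper solution, and take $k$ to be a sufficiently large constant. ∎

*Proof of Corollary 1.2.* A tree decomposition of width $O(r\log n)$ can be found in polynomial time [BGHK95]. Choose a bag whose removal leaves components with at most half the vertices. For each vertex $z$ of the bag, Lemmas 2.2 and 4.1 hit all broken cycles through $z$ at cost $O(\alpha\,\mathrm{OPT})$. For IOMR, these cycles are hit at light edges.

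Every other broken cycle lies inside one component, so we recurse on the components. At each depth they are disjoint, and their optima sum to at most $\mathrm{OPT}$. There are $O(\log n)$ depths, giving ratio $O(r\alpha\log^2n)$. ∎

## 5 Hardness on General Graphs

We reduce from constraint satisfaction problems (CSPs) in which every constraint involves $q$ distinct variables.

**Theorem 5.1 (PCP theorems).** *SAT instances of size $n$ reduce in polynomial time to CSPs with polynomially many constraints over an alphabet of at most polynomial size. Satisfiable instances remain satisfiable. Otherwise, every assignment satisfies at most a $\delta$ fraction of the constraints. One may take either*

1. *$q=O(1)$ and $\delta=2^{-\log^{1-\varepsilon}n}$, for any fixed $\varepsilon>0$ [DFK+11]; or*
2. *$q=(\log\log n)^{O(1)}$ and $\delta=n^{-\Omega(1)}$ [DHK15].*

The Sliding Scale Conjecture [BGLR93] asserts, in particular, that one may take $q=O(1)$ and $\delta=n^{-\Omega(1)}$.

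### 5.1 The Construction

Let the CSP have $J$ constraints. A *token* is a pair consisting of a variable and a value. Its cost is the number of constraints containing the variable, so a full assignment costs $qJ$. Let $Q$ be the number of tokens.

A *term* of a constraint is an accepting assignment of its variables, viewed as a set of $q$ tokens. We may assume every constraint has a term. By repeating terms, give every constraint a list of exactly $T$ terms. (The letter $T$ is redefined in this section.) A set of tokens *covers* a constraint if it contains one of its terms. Put $g=\delta^{-1/q}/5$.

**Claim 5.2.** *In the unsatisfiable case, a set of tokens covering all constraints costs more than $gqJ$.*

*Proof.* View the set as a list of values for each variable, and suppose it costs at most $gqJ$. For at least half the constraints, the $q$ list sizes sum to at most $2gq$, so their product is at most $(2g)^q$. Choose a random value from each nonempty list. In expectation this satisfies at least a $(2g)^{-q}/2>\delta$ fraction of the constraints, a contradiction. ∎

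**Step 1: Points and lines.** Put
$$X=8JT^2,\qquad I=4J(XQ+2),\qquad m=(X+1)I^2+1.$$
A *point* is a pair $(x,y)\in[X]\times\mathbb Z_m^2$, and $x$ is its *position*. Each *direction* $d\in[I]$ has the vector $u_d=(d,d^2)$. Assign constraints to directions so that every constraint is used equally often.

For each $d$ and $y\in\mathbb Z_m^2$, the *line* $(d,y)$ consists of the points $(x,y+xu_d)$. For every line and every point on it, independently choose a uniformly random *stage* in $[T]$.

**Step 2: An acyclic digraph.** Create a node for each pair of a point and a token, with the cost of that token. If a point has stage $i$ on a line, then the nodes at that point whose tokens lie in the $i$th term of the line's constraint are *stage-$i$ nodes* of that line.

Give each line a private source, at position $0$ and stage $0$. Also give it a private sink, at position $X+1$ and stage $T+1$. On each line, add an arc from every stage-$i$ node to every stage-$(i+1)$ node at a later position.

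A *multicut* is a set of token nodes that separates every source from its own sink.

**Step 3: The weighted graph.** Let $Z$ be an integer exceeding the total cost of all token nodes, and let $W=4X+6$. Sources have *height* $0$ and sinks have height $4X+4$.

- Replace a token node of cost $c$ at position $x$ by an entry of height $4x$ and an exit of height $4x+2$. Join them by $c$ internally disjoint paths of two unit edges.
- Replace each arc by $Z$ internally disjoint paths of unit edges, from the relevant exit or source to the relevant entry or sink. Each path has as many edges as the height difference.
- For each source $s$ with sink $t$, add $Z$ vertices $s'$ of height $-1$. Join each to $s$ by a unit edge and to $t$ by an edge of weight $W$.

Extend heights along the paths so that every unit edge changes height by one. The resulting graph is simple, has size polynomial in $J$, $T$ and $Q$, and has at least $W$ vertices.

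**Lemma 5.3.** *The optima of MR and IOMR on this graph both equal the minimum cost of a multicut.*

*Proof.* A broken cycle contains exactly one edge $s't$ of weight $W$, together with a unit path of length at most $W-1$. The height difference between $s'$ and $t$ is exactly $W-1$, so this path climbs at every step. Broken cycles therefore correspond to directed paths from a source to its own sink.

Given a multicut, choose one edge from every parallel path of each of its nodes. This hits every broken cycle at a light edge, and the number of chosen edges is the cost of the multicut.

Conversely, an optimal hitting set has fewer than $Z$ edges. It misses some copy of each arc, and both edges at some $s'$ for each source. The token nodes all of whose parallel paths it meets thus form a multicut, whose cost is at most the size of the hitting set. ∎

### 5.2 Completeness

Consider a directed path from the source of a line of direction $d$ to its sink. Suppose its arcs have directions $d_l$ and advance the position by amounts $a_l>0$. Then $\sum_la_l=X+1$ and
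$$\sum_la_l(d_l,d_l^2)\equiv(X+1)(d,d^2)\pmod m.$$
All coordinates on both sides lie in $[0,m)$, so equality holds over the integers. It follows that $\sum_la_l(d_l-d)^2=0$, and every arc has direction $d$.

Parallel lines are disjoint, so the path stays on its own line. Each point has only one stage on that line. The path therefore visits all stages $1,\dots,T$ in order.

If the CSP is satisfiable, delete the tokens of a satisfying assignment at every point. On each line, this deletes all nodes of some stage. We obtain a multicut of cost $qJXm^2$.

### 5.3 Soundness

**Lemma 5.4.** *In the unsatisfiable case, with probability at least $1-4^{-m^2}$ every multicut costs more than $(g/2)\,qJXm^2$.*

*Proof.* Fix a set $S$ of token nodes of at most that cost, before the stages are drawn. At least half the points carry cost at most $gqJ$. By Claim 5.2, the tokens of $S$ at each such point fail to cover some constraint.

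Call a point *open* on a line if its tokens in $S$ do not cover the line's constraint. At least a $1/(2J)$ fraction of all point–line incidences are open. Hence at least a $1/(4J)$ fraction of the $Im^2$ lines have at least $X/(4J)=2T^2$ open points.

Read the stages of the open points on such a line in order. In a sequence of independent uniform stages, the expected time until $1,\dots,T$ appears as a subsequence is $T^2$. So this subsequence appears on the line with probability at least $1/2$. At an open point, every term has a token outside $S$. The subsequence thus gives a source–sink path that avoids $S$.

Different lines use independent stages. Therefore $S$ is a multicut with probability at most
$$2^{-Im^2/(4J)}=2^{-XQm^2}\cdot4^{-m^2}.$$
There are only $2^{XQm^2}$ sets of token nodes, and a union bound finishes the proof. ∎

*Proof of Theorem 1.3.* The reduction creates a gap of $g/2=\delta^{-1/q}/10$. For part 1, apply Theorem 5.1(1) with $\varepsilon/2$. Since $q$ is constant, $T$ and the size of the graph are polynomial. Part 3 follows in the same way from the conjectured parameters.

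For part 2, apply Theorem 5.1(2) to a formula of size $n_0$. After padding with isolated vertices, the graph has $n_0\le n\le n_0^{O(q)}$ vertices, and it is built in time $n_0^{O(q)}$. The gap is $n_0^{\Omega(1/q)}\ge n^{\Omega(1/q^2)}$. ∎

Replacing the edges of weight $W$ by terminal pairs gives the same hardness for undirected length-bounded multicut with unit lengths and one common bound.

**Remark 5.5 (Distinct deficits).** Fan et al. [FGR+20] state an $O(\kappa\log n)$-approximation, where $\kappa$ is the number of distinct positive deficits. Every broken cycle above has deficit $1$, so that bound cannot hold as stated unless $\mathsf{NP}\subseteq\mathsf{BPP}$. Greedy hitting set loses the logarithm of the number of broken cycles, and this number can be exponential.

For a direct example, join $s$ to $t$ by $b$ layered branches of equal length, made of unit edges. Let branch $i$ start with a single edge and contain $3^i$ shortest paths. This takes $O(b^2)$ vertices. Attach two vertices $s'$ as in Step 3, so that all deficits equal $1$. Two edges suffice for a repair. However, repeatedly removing an edge on the most broken cycles removes one edge from each of the $b$ branches.

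## 6 Conclusion and Open Problems

Metric repair on general graphs can be approximated within $O(n^{1/2+\varepsilon})$, and under standard assumptions it cannot be approximated within almost-polynomial factors. The two bounds do not match. Our lower bound reaches a fixed power of $n$ only under the Sliding Scale Conjecture, and it would be valuable to remove that assumption. On the algorithmic side, the exponent $1/3$ known for directed multicut [BS26] is a natural target.

Planar graphs remain open. Corollary 1.2 gives no improvement over Theorem 1.1 when the treewidth is of order $\sqrt n$, and our hardness construction does not preserve planarity. Exact repair is NP-hard even on grids [EGT26], but a constant ratio on planar graphs is still possible.

## References

- [BEH+10] G. Baier, T. Erlebach, A. Hall, E. Köhler, P. Kolman, O. Pangrác, H. Schilling, M. Skutella. Length-bounded cuts and flows. *ACM Trans. Algorithms*, 2010.
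- [BGHK95] H. Bodlaender, J. Gilbert, H. Hafsteinsson, T. Kloks. Approximating treewidth, pathwidth, frontsize, and shortest elimination tree. *J. Algorithms*, 1995.
- [BGLR93] M. Bellare, S. Goldwasser, C. Lund, A. Russell. Efficient probabilistically checkable proofs and applications to approximation. *STOC*, 1993.
- [BS26] G. Bodwin, L. Samborska. Improved upper bounds for the directed flow-cut gap. arXiv:2604.03412.
- [CFLM22] V. Cohen-Addad, C. Fan, E. Lee, A. de Mesmay. Fitting metrics and ultrametrics with minimum disagreements. *FOCS*, 2022.
- [CFLP00] R. Carr, L. Fleischer, V. Leung, C. Phillips. Strengthening integrality gaps for capacitated network design and covering problems. *SODA*, 2000.
- [CK09] J. Chuzhoy, S. Khanna. Polynomial flow-cut gaps and hardness of directed cut problems. *J. ACM*, 2009.
- [Cla95] K. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. *J. ACM*, 1995.
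- [DFK+11] I. Dinur, E. Fischer, G. Kindler, R. Raz, S. Safra. PCP characterizations of NP: toward a polynomially-small error-probability. *Computational Complexity*, 2011.
- [DHK15] I. Dinur, P. Harsha, G. Kindler. Polynomially low error PCPs with polyloglog $n$ queries via modular composition. *STOC*, 2015.
- [EGT26] A. Etgar, A. Gilbert, J. Tucker-Foltz. Structural tractability frontiers for metric repair. arXiv:2607.29649.
- [FGR+20] C. Fan, A. Gilbert, B. Raichel, R. Sonthalia, G. Van Buskirk. Generalized metric repair on graphs. *SWAT*, 2020.
- [FRV18] C. Fan, B. Raichel, G. Van Buskirk. Metric violation distance: hardness and approximation. *SODA*, 2018.
- [GJ17] A. Gilbert, L. Jain. If it ain't broke, don't fix it: sparse metric repair. *Allerton*, 2017.
- [Gup03] A. Gupta. Improved results for directed multicut. *SODA*, 2003.
- [GVY96] N. Garg, V. Vazirani, M. Yannakakis. Approximate max-flow min-(multi)cut theorems and their applications. *SIAM J. Comput.*, 1996.
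- [GW01] B. Gärtner, E. Welzl. A simple sampling lemma: analysis and applications in geometric optimization. *Discrete Comput. Geom.*, 2001.
- [Lee17] E. Lee. Improved hardness for cut, interdiction, and firefighter problems. *ICALP*, 2017.
- [MPX13] G. Miller, R. Peng, S. Xu. Parallel graph decompositions using random shifts. *SPAA*, 2013.
- [SA90] H. Sherali, W. Adams. A hierarchy of relaxations between the continuous and convex hull representations for zero-one programming problems. *SIAM J. Discrete Math.*, 1990.
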